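\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\X{\mathbf X}
\newcommand\Y{\mathbf Y}
\newcommand\cs{\mathbf B}
\newcommand\LX{\mathcal L\mathbf X}
\newcommand\A{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\Ga{\mathbb G_{\mathrm a}}
\newcommand\HH{\operatorname{HH}^\bullet}
\newcommand\DMod{\mathbf{DMod}}
\newcommand\D{\mathbf D}
\newcommand\pr{\operatorname{pr}}
\newcommand\op{\mathrm{op}}
\newcommand\git{/\!/}
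\newcommand\ft{\mathfrak t}
\newcommand\PA{\textbf{(A)}}
\newcommand\PB{\textbf{(B)}}

\title[Hochschild cohomology and horospherical actions]{Hochschild cohomology of equivariant D-modules and horospherical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koppensteiner expressed the Hochschild cohomology of torus-equivariant D-modules in terms of the loop space of the quotient stack.
We prove his formula for every horospherical action of a connected affine group on a normal variety.
Conversely, for any other action of such a group the formula fails on a smooth projective model, possibly after a generically finite cover.
For an arbitrary action of a connected reductive group on a normal variety, the formula holds after inverting the discriminant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

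The Hochschild cohomology of a dg category acts on all of its objects, and this action gives rise to a theory of supports \cite{BIK}.
To use that theory for D-modules on a stack $\X$, one would like to read off the Hochschild cohomology from the geometry of $\X$.

The starting point is the diagonal $\Delta\colon\X\to\X\times\X$.
The formalism of kernels \cite[Section~8.4]{DG13} and Verdier duality give an isomorphism of dg algebras
\[
  \HH(\DMod(\X))^\op\cong\Gamma(\X,\Delta^!\Delta_!k_\X),
\]
where $\Gamma$ denotes de Rham cohomology \cite[Section~4]{K15}.
Let $\LX=\X\times_{\X\times\X}\X$ be the loop space, with projections $p_1$ and $p_2$.
The base change transformation
\begin{equation}\label{eq:beta}
  \beta\colon p_{1,!}p_2^!\to\Delta^!\Delta_!
\end{equation}
induces a map
\begin{equation}\label{eq:loop}
  \Gamma(\X,p_{1,!}p_2^!k_\X)\to\HH(\DMod(\X))^\op .
\end{equation}
We say that the \emph{loop formula} holds for $\X$ if \eqref{eq:loop} is an isomorphism.
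Koppensteiner, who calls this the naive expectation, obtains it for quotients of normal quasi-projective varieties by tori \cite[Theorem~1.1]{K15}.
He notes that it holds for classifying stacks and fails for $\PP^1/\Ga$, and he proposes the study of quotients by general affine groups.
In \cite{K20} he treats the case underlying category $\mathcal O$ by means of a different space.

In this paper we determine how far the loop formula extends.
An action of a connected affine group $G$ is \emph{horospherical} if every stabilizer contains a maximal unipotent subgroup of $G$.
It suffices to check this on a dense set.
All torus actions are horospherical.
Other examples are affine cones over flag varieties, and all embeddings of $G/N$ with $N$ maximal unipotent.
By a \emph{model} of a $G$-variety $X$ we mean a $G$-variety with a dominant, generically finite, equivariant rational map to $X$.

\begin{theorem}\label{thm:main}
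Let $G$ be a connected affine algebraic group acting on a variety $X$ over an algebraically closed field $k$ of characteristic $0$.
The following are equivalent.
\begin{enumerate}
\item The action is horospherical.
\item For every normal model $X'$ of $X$, the transformation \eqref{eq:beta} is an isomorphism of monads on holonomic D-modules on $X'/G$.
In particular there is a canonical isomorphism of dg algebras
\[
  \HH(\DMod(X'/G))\cong\Gamma(X'/G,\,p_{1,!}p_2^!k_{X'/G})^\op,
\]
with the product on the right given by composition of loops.
\item The loop formula holds for $X'/G$ for every smooth projective model $X'$ of $X$.
\end{enumerate}
\end{theorem}

For an arbitrary action we bound the failure of the formula.
Let $\ft\subset\mathfrak g$ be the Lie algebra of a maximal torus and let $W$ be the Weyl group.
On cohomology, \eqref{eq:loop} is linear over $H^\bullet(\cs G)=k[\ft]^W$.
This ring contains the discriminant $\mathfrak d(\xi)=\det(\operatorname{ad}\xi\mid\mathfrak g/\ft)$, which is nonzero if $G$ is reductive and equals $1$ if $G$ is a torus.

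\begin{theorem}\label{thm:disc}
Let $G$ be a connected affine algebraic group and $X$ any normal $G$-variety.
Then \eqref{eq:loop} induces an isomorphism of graded algebras
\[
  H^\bullet(X/G,\,p_{1,!}p_2^!k_{X/G})[\mathfrak d^{-1}]
  \cong\HH(\DMod(X/G))^\op[\mathfrak d^{-1}].
\]
For $G$ reductive and $X=G/B\times G/B$, the support of the cohomology of the cone of \eqref{eq:loop} is the whole locus $\mathfrak d=0$.
\end{theorem}

Finally we determine the groups, connected or not, for which no condition on the action is needed.

\begin{theorem}\label{thm:groups}
Let $G$ be an affine algebraic group.
The loop formula holds for $X/G$ for all normal quasi-projective $G$-schemes $X$ if and only if the identity component $G^\circ$ is a central torus in $G$.
\end{theorem}

\subsection*{Contents}

Section~\ref{sec:comparison} collects formal properties of the map \eqref{eq:loop}.
In Section~\ref{sec:stalks} we reduce the isomorphism of monads to two conditions on stalks.
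The passage through monads follows \cite{K15}, as does the use of the contraction principle of Drinfeld--Gaitsgory.
Section~\ref{sec:torus} treats the diagonal of a torus quotient, and Section~\ref{sec:horo} deduces the positive parts of Theorems~\ref{thm:main} and~\ref{thm:groups}.
The converses are proved in Section~\ref{sec:converse}, mainly by comparing Hodge weights before and after a blow-up.
In Section~\ref{sec:localization} we obtain Theorem~\ref{thm:disc} by equivariant localization.

\subsection*{Future directions}

Theorem~\ref{thm:main} concerns all models of an action at once.
Its analogue for a single variety is false, even in the smooth projective case (Example~\ref{ex:P3}).
We do not classify the individual non-horospherical varieties that satisfy the loop formula.
It would also be interesting to compute the cone of \eqref{eq:loop} along the discriminant.
For $G$ reductive, Section~\ref{sec:localization} reduces this at the generic points to groups of semisimple rank one.

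\section{The comparison morphism}\label{sec:comparison}

Schemes are separated and of finite type over $k$, and varieties are integral.
Stacks are of finite type with affine diagonal, and points are $k$-points.
We write $\D(\X)$ for the dg category of bounded holonomic complexes, $E_x=x^*E$ for stalks, and $\otimes$ for the tensor product with unit $k=k_\X$.
For schematic morphisms we use the six functors, with smooth and proper base change and the projection and K\"unneth formulas; see \cite{DG13} and \cite[Section~2]{K15}.
Nilpotents and derived structures do not affect $\D$.
A holonomic complex is zero if all its stalks are zero.

\subsection{The dual morphism}

The projections $p_1$ and $p_2$ are isomorphic, and we often write $p$ for either.
The Verdier dual of $\beta$ is a transformation
\[
  \gamma\colon\Delta^*\Delta_*\to p_*p^*.
\]
Let $K(F)$ be the cone of $\beta_F$ and $M(F)$ the fiber of $\gamma_F$, so that $\mathbb DK(F)=M(\mathbb DF)$.
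We set $K=K(k)$ and $M=M(k)$.
These constructions commute with restriction to open substacks and with pushforward from closed substacks.
They vanish on a classifying stack, since its diagonal is smooth.

If $\X=X/G$, we use the same letters for the pullbacks to $X$.
These are computed by the Cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
  I \arrow{r}{\epsilon}\arrow{d}[swap]{p} & G\times X\arrow{d}{a}\\
  X\arrow{r}{\delta} & X\times X
\end{tikzcd}
\end{equation}
where $a(g,x)=(x,gx)$ and $\delta$ is the diagonal.
Namely, $\gamma_F$ becomes $\delta^*a_*\pr^*F\to p_*p^*F$, with $\pr\colon G\times X\to X$ the projection.

\begin{lemma}\label{lem:forget}
Let $G$ be connected.
Then $H^\bullet_G(X,K)$ is a finitely generated $H^\bullet(\cs G)$-module.
If $X$ is smooth and projective, the loop formula holds for $X/G$ if and only if $\Gamma(X,M)=0$.
\end{lemma}

\begin{proof}
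The spectral sequence $H^i(\cs G)\otimes H^j(X,K)\Rightarrow H^{i+j}_G(X,K)$ gives finite generation.
The term with $i=0$ in its lowest nonzero row survives.
Hence $H^\bullet_G(X,K)$ vanishes exactly when $H^\bullet(X,K)$ does.
Now apply Verdier duality on $X$.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $\X\to Y$ be a morphism to a separated algebraic space, let $Y'\to Y$ be an \'etale morphism from a scheme, and set $\X'=\X\times_YY'$.
Then $\Delta_{\X'}$ is the pullback of $\Delta_\X$ over an open substack of $\X'\times\X'$ containing the image of the diagonal.
In particular $\gamma$ commutes with pullback to $\X'$.
\end{lemma}

\begin{proof}
Write $Y'\times_YY'=Y'\sqcup R$.
Then $R$ is closed in $Y'\times Y'$, and we take the complement of its preimage.
\end{proof}

\subsection{Composition of loops}\label{sec:product}

For Theorem~\ref{thm:disc} we need a product on the cohomology of the source of \eqref{eq:loop} that does not presuppose base change.
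It is analogous to the hidden loop product of \cite{BGNX}.

Let $q_1,q_2\colon\LX\times_\X\LX\to\LX$ be the projections, with $p_2q_1=p_1q_2$.
Set $\Phi=p_{1,!}p_2^!$ and $\Phi_2=p_{1,!}q_{1,!}q_2^!p_2^!$.
If $m$ denotes composition of loops, the counit $m_!m^!\to\mathrm{Id}$ gives $\mu\colon\Phi_2\to\Phi$.
Base change gives $\Phi_2\to\Phi^2$.
The composite
\[
  \Phi_2\to\Phi^2\to(\Delta^!\Delta_!)^2\to\Delta^!\Delta_!
\]
equals $\beta\mu$, since both are adjoint to $\Delta_!$ applied to the counit for $p_2q_2$.

Suppressing shifts, a class $v\colon k\to\Phi k$ gives a morphism
\[
  p_2^!k\to p_2^*\Phi k\otimes p_2^!k
  \cong q_{1,!}\bigl(q_2^*p_2^!k\otimes q_1^*p_2^!k\bigr)
  \to q_{1,!}q_2^!p_2^!k .
\]
The last arrow uses the canonical maps $q_1^*p_2^!k\to q_2^!k$ and $q_2^*E\otimes q_2^!k\to q_2^!E$.
By adjunction and the projection formula, composing this morphism with base change gives $p_2^!(v)$.
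Applying $p_{1,!}$, we get a lift $\tilde v\colon\Phi k\to\Phi_2k$ of $\Phi(v)$.
We define $v\cdot w=\mu\circ\tilde v\circ w$.
By the preceding paragraph, \eqref{eq:loop} is multiplicative on cohomology.

\section{Base change on stalks}\label{sec:stalks}

\subsection{Two conditions}

Let $f\colon\X\to\Y$ be schematic and let $E\in\D(\X)$.
We say that $(f,E)$ \emph{has base change at} a point $y$ of $\Y$ if the map $(f_*E)_y\to\Gamma(\X_y,E|_{\X_y})$ is an isomorphism.
For a morphism $Z\to\X$, let $p_Z\colon\LX\times_\X Z\to Z$ be the projection.

\begin{definition}
A stack $\X$ has \emph{property} \PA\ if $(\Delta,F)$ has base change at $(x,x)$ for all $F\in\D(\X)$ and all points $x$.
It has \emph{property} \PB\ if $(p_Z,p_Z^*E)$ has base change at every point, for all schemes $Z$ over $\X$ and all $E\in\D(Z)$.
\end{definition}

\begin{proposition}\label{prop:monad}
If $\X$ has properties \PA\ and \PB, then composition of loops makes $p_{1,!}p_2^!$ a monad on $\D(\X)$, and $\beta$ is an isomorphism of monads.
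Consequently \eqref{eq:loop} is an isomorphism of dg algebras.
\end{proposition}

\begin{proof}
The two properties identify the source and the target of the stalk of $\gamma_F$ at $x$ compatibly with $\Gamma(\operatorname{Aut}(x),k)\otimes F_x$.
So $\gamma$ and $\beta$ are isomorphisms.
Comparing stalks in the same way, \PB\ shows that $p_{Z,*}p_Z^*$ commutes with $*$-pullback along any morphism of stacks over $\X$.
Dually,
\begin{equation}\label{eq:commute}
  p_{Z,!}p_Z^!\text{ commutes with $!$-pullback.}
\end{equation}

We use the following form of \cite[Theorem~4.7.5.2]{L17}.
Suppose that in a cosimplicial $\infty$-category $\mathbf C^\bullet$ the cofaces $d^0$ have left adjoints $(d^0)^L$ satisfying base change along all maps $[m]\to[n]$.
Then $\lim\mathbf C^\bullet\to\mathbf C^0$ is monadic, and the underlying functor of the monad is $(d^0)^Ld^1$.

Let $\mathbf G_\bullet$ be the \v Cech nerve of $\Delta$, indexed so that $d_0=p_1$ on $\mathbf G_1$.
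All projections $\mathbf G_n\to\X$ are isomorphic, because they agree after composition with $\Delta$.
Denote one of them by $\pi_n$.
Let $\mathbf C^n\subset\D(\mathbf G_n)$ be the stable subcategory generated by the image of $\pi_n^!$.
These subcategories form a cosimplicial category under $!$-pullback.

The face $d_0\colon\mathbf G_{n+1}\to\mathbf G_n$ is a pullback of $p$.
So \eqref{eq:commute} gives $d_{0,!}\pi_{n+1}^!\cong\pi_n^!p_!p^!$, and $d_{0,!}$ maps $\mathbf C^{n+1}$ to $\mathbf C^n$.
The required base changes also hold by \eqref{eq:commute}, since $\mathbf C^{n+1}$ is generated by $d_0^!\mathbf C^n$.
Thus $p_{1,!}p_2^!$ is a monad.
It acts on $\Delta^!$, because $\Delta^!$ factors through $\lim\mathbf C^\bullet$.
Such an action is the same as a morphism of monads to $\Delta^!\Delta_!$ \cite[Lemma~4.7.3.1]{L17}.
The action is given by the counit $p_{1,!}p_1^!\to\mathrm{Id}$, so the underlying transformation of this morphism is $\beta$.
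\end{proof}

\subsection{Proper covers}

\begin{lemma}\label{lem:formal}
Base change at a point has the following properties.
\begin{enumerate}
\item It can be checked smooth-locally on the target. For fixed $f$ and $y$, the complexes satisfying it form a thick subcategory.
\item It holds for a projection $V\times Z\to Z$ and any complex pulled back from $Z$.
\item If $g$ is proper and schematic, it holds for $(f,g_*E)$ if and only if it holds for $(fg,E)$.
\item Let $g\colon\Y\to\mathbf Z$ be proper and schematic, let $z$ be a point of $\mathbf Z$, and let $f_z\colon\X_z\to\Y_z$ be the map of fibers.
If both $(f,E)$ and $(f_z,E|_{\X_z})$ have base change at all points over $z$, then $(gf,E)$ has base change at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements follow from smooth base change, the K\"unneth formula and proper base change respectively.
In (iv), the hypotheses show on stalks that $(f_*E)|_{\Y_z}\to f_{z,*}(E|_{\X_z})$ is an isomorphism.
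Take global sections and use proper base change for $g$.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $q\colon\Y\to\X$ be a proper schematic surjection with a relatively ample line bundle.
Then $q_*\D(\Y)$ generates $\D(\X)$ as a thick subcategory.
\end{lemma}

\begin{proof}
By stratifying, it suffices to consider $j_!F$ with $j\colon\mathbf U\to\X$ a smooth connected locally closed substack.
Choose an irreducible component $\mathbf V$ of $q^{-1}\mathbf U$ such that $q'\colon\mathbf V\to\mathbf U$ is surjective.
Put $d=\dim\mathbf V-\dim\mathbf U$.
The $d$-th power of the ample class, the fundamental class and the trace give
\[
  k_{\mathbf U}\to q'_*k_{\mathbf V}\to q'_*k_{\mathbf V}[2d]
  \to q'_*\omega_{\mathbf V}[-2\dim\mathbf U]\to k_{\mathbf U}.
\]
The composite is the degree of a general fiber, which is nonzero.
Thus $j_!F$ is a summand of $j_!q'_*q'^*F$, and the latter lies in the image of $q_*$.
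\end{proof}

\begin{lemma}\label{lem:finite}
Let $X_1$ be a subscheme of a $G$-scheme $X$, and suppose that only finitely many subgroups of $G$ occur as stabilizers of points of $X_1$.
Then the condition in \PB\ holds for every $Z\to X/G$ that lifts \'etale-locally to $X_1$.
\end{lemma}

\begin{proof}
We may assume that there is a lift $h\colon Z\to X_1$.
Let $H_1,\dots,H_l$ be the stabilizers.
The source of $p_Z$ is the union of the closed subsets $H_i\times h^{-1}(X^{H_i})$ of $G\times Z$.
Any intersection of these is again the product of a subgroup with a closed subset of $Z$.
The claim follows from the Mayer--Vietoris triangles for this closed cover and Lemma~\ref{lem:formal}.
\end{proof}

\section{Diagonalizable groups}\label{sec:torus}

For constructible sheaves over $\mathbb C$, the next lemma is closely related to Kinjo's base change theorem for good moduli spaces \cite[Theorem~1.1]{Ki24}.
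We give a direct proof, which covers irregular holonomic modules as well.

\begin{lemma}\label{lem:git}
Let a torus $T$ act on an affine scheme $V$ with a fixed point $v$, and let $\pi\colon V\to V\git T$ be the quotient.
For every $T$-equivariant holonomic complex $E$ on $V$, the restriction $(\pi_*E)_{\pi(v)}\to E_v$ is an isomorphism.
\end{lemma}

\begin{proof}
Replace $E$ by the fiber of $E\to v_*E_v$.
We then have $E_v=0$ and must show that $(\pi_*E)_{\pi(v)}=0$.
Dividing by one factor of $T$ at a time, we may assume that $T=\Gm$.
Using an equivariant closed embedding, we may assume that $V$ is a representation and $v=0$.

Raising coordinates to suitable powers gives a finite equivariant surjection $f\colon V'\to V$, where $V'$ has weights in $\{0,1,-1\}$.
The complex $E$ is a summand of $f_*f^*E$.
The map $V'\git\Gm\to V\git\Gm$ is finite and has a single point over the origin.
So we may assume that $V=V_0\times V_+\times V_-$, with weights $0$, $1$ and $-1$.

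Suppose that $E$ is supported on $V_0\times V_+$ or on $V_0\times V_-$.
The contraction principle \cite[Proposition~3.2.2]{DG14} says that its $*$-pushforward to $V_0$ equals its $*$-restriction to $V_0$, which proves the claim.
By excision we may therefore assume that $E$ is the $!$-extension of its restriction to
\[
  \Omega=V_0\times(V_+\setminus0)\times(V_-\setminus0).
\]

Let $\ell_\pm$ be the tautological line bundles on $V_0\times\PP(V_+)\times\PP(V_-)$.
Their total spaces fit into a commutative square
\[
\begin{tikzcd}
  \ell_+\oplus\ell_-\arrow{r}{\sigma}\arrow{d}[swap]{m} & V\arrow{d}{\pi}\\
  \ell_+\otimes\ell_-\arrow{r}{\tau} & V\git\Gm
\end{tikzcd}
\]
with $m$ the multiplication map.
The maps $\sigma$ and $\tau$ are proper, and $\tau^{-1}(\pi(0))$ lies in the zero section.
Over the complement of the zero section, $m$ is a $\Gm$-torsor whose total space is identified with $\Omega$ by $\sigma$.
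Hence $E=\sigma_*m^*E'$, where $E'$ has zero stalks along the zero section.
It remains to prove that $m_*m^*E'$ has zero stalks there too.

Locally on the base, $m$ is given by $(x,y)\mapsto s=xy$.
Compactify it by the family of conics $xy=sz^2$.
Near either of the two sections at infinity, $z$ and $s$ are coordinates relative to the base.
In these coordinates the $*$-extension of $m^*E'$ is $j_*k\boxtimes E'$, with $j\colon\Gm\to\A^1$ the inclusion.
So this extension vanishes on the entire locus $s=0$, and proper base change finishes the proof.
\end{proof}

\begin{proposition}\label{prop:torus}
Let a diagonalizable group $T$ act on a scheme $Y$ that is covered by stable affine open subsets.
Then $Y/T$ has property \PA.
\end{proposition}

\begin{proof}
We may assume that $Y$ is affine.
Embedding $T$ in a torus $T'$ and replacing $Y$ by $T'\times^TY$, we may assume that $T$ is a torus.

Fix $y\in Y$.
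Embed $Y$ in a representation with weight coordinates, and invert the coordinates that do not vanish at $y$.
Their weights generate the character lattice of $T/T_y$.
Suitable monomials in them thus define an equivariant map $Y\to T/T_y$.
If $Y'$ is the fiber through $y$, then $Y/T=Y'/T_y$.

Let $S=T_y^\circ$.
The map $a$ for $T_y$ acting on $Y'$ is a disjoint union of maps indexed by the cosets $tS$.
Each of them is identified with the map for $S$ by the automorphism $1\times t$ of $Y'\times Y'$, which fixes $(y,y)$.
So it suffices to consider $a\colon S\times Y'\to Y'\times Y'$.

The complex $a_*\pr^*F$ is equivariant for the action of $S$ on the second factor.
Let $\pi\colon Y'\times Y'\to Y'\times(Y'\git S)$ be the quotient, and consider
\[
  (\pi_*a_*\pr^*F)_{\pi(y,y)}\to(a_*\pr^*F)_{(y,y)}\to\Gamma(S,k)\otimes F_y .
\]
The first arrow is an isomorphism by Lemma~\ref{lem:git}.
The composite is the base change map for $\pi a$.
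It is an isomorphism, because $\pi a$ is the projection to $Y'$ followed by a closed embedding.
Hence so is the second arrow.
\end{proof}

\begin{remark}
We do not use \cite[Theorem~1.1]{K15} as an input, since we need arbitrary holonomic coefficients.
We also avoid the reduction to products in \cite[Lemma~5.10]{K15}, which cannot hold for general $G$.
Indeed, $\PP^1/\mathrm{SL}_2$ and $(\A^2\setminus0)/\mathrm{SL}_2$ are classifying stacks, while the quotient of $\PP^1\times(\A^2\setminus0)$ by $\mathrm{SL}_2$ is $\PP^1/\Ga$.
\end{remark}

\section{Horospherical quotients}\label{sec:horo}

\subsection{Connected groups}

Let $G$ be connected, with Borel subgroup $B=TN$.
Recall the structure of a closed subgroup $H\supset N$ \cite[Section~7]{T11}.
There is a parabolic subgroup $P\supset B$ with $P'\subset H\subset P$, where $P'$ is the common kernel of the characters of $P$.
Moreover $P=TP'$.
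For nonreductive $G$ this follows by dividing by the unipotent radical, which lies in $N$.

For a $G$-scheme $X$ the map $G\times^BX^N\to X$ is proper.
Its image is the set of points whose stabilizer contains a conjugate of $N$.
This set is therefore closed.

\begin{theorem}\label{thm:horo}
Let $X$ be a horospherical $G$-scheme that is covered by $T$-stable affine open subsets.
Then $\X=X/G$ has properties \PA\ and \PB.
\end{theorem}

\begin{proof}
Set $\Y=X^N/B$.
The map $q\colon\Y\to\X$ satisfies the hypotheses of Lemma~\ref{lem:generate}, since $G\times^BX^N$ is closed in $G/B\times X$.

Let $y\in X^N$ and write $P'\subset G_y\subset P$.
We make two observations.
First, $G_y=T_yP'$, so only finitely many stabilizers occur on $X^N$.
Second, if $gy\in X^N$, then $gP$ is the unique $N$-fixed point of $G/P$.
Hence $g\in P$ and $gy\in Ty$.
Thus any two points of $\Y$ over the same point of $\X$ are isomorphic.

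For \PB, let $Z$ be a scheme over $\X$ and put $Z'=Z\times_\X\Y$.
By Lemma~\ref{lem:generate} we may assume that $E$ is pushed forward from $Z'$.
By the first observation, Lemma~\ref{lem:finite} applies to $Z'$ and to each fiber of $Z'\to Z$.
We conclude by proper base change and Lemma~\ref{lem:formal}(iii) and~(iv).

Next, $\Y$ has property \PA.
Indeed, the map $a$ for $B$ acting on $X^N$ is the composite of a projection with fiber $N$ and the map $a$ for $T$.
As $N$ is an affine space, the claim follows from Proposition~\ref{prop:torus}.

To prove \PA\ for $\X$ at $x$, we may assume that $F=q_*E$.
Since $\Delta_\X q=(q\times q)\Delta_\Y$, it suffices to check the two hypotheses of Lemma~\ref{lem:formal}(iv) for $f=\Delta_\Y$ and $g=q\times q$.
Fix $y$ over $x$.
Every point over $(x,x)$ is isomorphic to $(y,y)$, which gives the first hypothesis.
The reduced fiber of $q$ over $x$ maps into the locally closed substack $\cs B_y\subset\Y$, so its map to $\Y$ is \'etale-locally constant.
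Thus over the reduced fiber of $q\times q$, the map $\Delta_\Y$ is \'etale-locally a projection with fiber $B_y$, and $E$ becomes constant.
This gives the second hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
A generically finite equivariant map preserves the identity components of general stabilizers.
So every model $X'$ is horospherical.
If $X'$ is normal, it is covered by $T$-stable affine open subsets by Sumihiro's theorem \cite{S74}.
Now (ii) follows from Theorem~\ref{thm:horo} and Proposition~\ref{prop:monad}, and (iii) is a special case.
\end{proof}

\subsection{Disconnected groups}

\begin{proposition}\label{prop:central}
Suppose that $G^\circ$ is a central torus.
Let $X$ be a $G$-scheme that is either affine, or normal and quasi-projective.
Then $X/G$ has properties \PA\ and \PB.
\end{proposition}

\begin{proof}
In both cases $X$ admits an equivariant immersion into the projective space of a representation.
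In the normal case \cite{S74} gives this for $G^\circ$, and one passes to $G$ by taking the Segre product of the translates.
Both properties are inherited by locally closed substacks, so we may assume that $X=\PP(V)$.

Each component $gG^\circ$ generates a diagonalizable subgroup of $G$.
This subgroup has finitely many stabilizers on $\PP(V)$ and preserves an affine cover.
It follows that $G$ has finitely many stabilizers, and Lemma~\ref{lem:finite} gives \PB.
Property \PA\ can be checked separately on each piece $gG^\circ\times X$ of the source of $a$, where it holds by Proposition~\ref{prop:torus}.
\end{proof}

This proves one direction of Theorem~\ref{thm:groups}.
It also applies to stacks that are not given as global quotients.

\begin{corollary}
Suppose that $\X$ has a separated good moduli space, and that the identity component of the stabilizer of each closed point is a central torus.
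Then \eqref{eq:loop} is an isomorphism of dg algebras.
\end{corollary}

\begin{proof}
\'Etale-locally on the moduli space, $\X$ is the quotient of an affine scheme by the stabilizer of a closed point \cite[Theorem~4.12]{AHR}.
By Lemma~\ref{lem:etale}, properties \PA\ and \PB\ descend from these charts.
\end{proof}

\section{Weights and blow-ups}\label{sec:converse}

The validity of the loop formula is unchanged by extension of the algebraically closed ground field.
The constructions in this section can be made over a countable algebraically closed field of definition, with auxiliary points chosen in dense open sets.
For computations we may therefore take $k=\mathbb C$ and use constructible sheaves.
Until Section~\ref{sec:further}, $G$ is connected.

\subsection{Corners}

By a \emph{compactification} of $O=G/H$ we mean an equivariant open embedding $j\colon O\to X$ into a smooth projective variety whose boundary is a simple normal crossings divisor.
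Compactifications exist by \cite{S74} and equivariant resolution of singularities.
They are stratified by the incidence with the boundary components.
A \emph{corner} is a closed boundary stratum that consists of a single orbit.
A corner of codimension $r$ lies on $r$ boundary components and meets no others.

The following simplification of stabilizers by blow-ups is in the spirit of \cite{RY}.
It is valid over any algebraically closed field of characteristic $0$.

\begin{lemma}\label{lem:corner}
If $H$ is not parabolic, then $G/H$ has a compactification with a corner such that all boundary components containing this corner are horospherical.
\end{lemma}

\begin{proof}
Start with any compactification and a closed boundary stratum $Z$.
If $Z$ is not an orbit, blow up a closed orbit $Z_1\subsetneq Z$.
The result is again a compactification.
The exceptional divisor meets the strict transform of $Z$ in $\PP(\mathcal N_{Z_1/Z})$, a closed stratum of dimension $\dim Z-1$.
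After finitely many steps we obtain a corner $Z$, say of codimension $r$.

The normal bundle of $Z$ is a sum of $r$ equivariant line bundles.
The stabilizer of $z\in Z$ is parabolic, and its unipotent elements act trivially on the normal space at $z$.
So the exceptional divisor of the blow-up of $Z$ is horospherical.
It contains $r$ corners, one for each choice of $r-1$ of the old components through $Z$.
By $r$ such blow-ups we can thus replace the old components by horospherical ones, one at a time.
\end{proof}

\subsection{The highest weight}

All complexes below are obtained from constant sheaves on schemes by the six functors, so they underlie complexes of mixed Hodge modules \cite{S90}.
By the \emph{weights} of a complex $C$ of mixed Hodge structures we mean the weights occurring in its cohomology groups.
We use the additive invariant
\[
  e(C)=\sum_{i,w}(-1)^i\dim\operatorname{gr}^W_wH^i(C)\,z^w .
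\]
If all stalks of a complex on a scheme $S$ have weights at most $w$, then its compactly supported cohomology has weights at most $w+2\dim S$.
This follows by stratification from the bound $w+i$ for $H^i_c$ of an admissible variation.

For an affine group $H$ with maximal unipotent subgroup $N_H$, put
\[
  b(H)=\dim H-\dim N_H .
\]
This is the dimension of a Borel subgroup of a Levi factor of $H$.
In particular $b(H')\le b(H)$ whenever $H'\subset H$.
The cohomology of $H^\circ$ is an exterior algebra on generators of degree $2d_i-1$ and weight $2d_i$, where the $d_i$ are the fundamental degrees of a Levi factor \cite[Section~9.1]{D74}.
As $\sum d_i=b(H)$, the largest weight of $H^\bullet(H)$ is $2b(H)$.
It has multiplicity one if $H$ is connected.

\begin{lemma}\label{lem:topweight}
Let $H$ be connected.
Let $x$ be a point of a compactification of $G/H$ that lies on exactly $s$ boundary components.
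Then the largest weight of $(a_*\pr^*j_*k)_{(x,x)}$ is $2(b(H)+2s)$.
It has multiplicity one, and occurs in a degree whose parity depends only on $H$.
\end{lemma}

\begin{proof}
We have $a_*\pr^*j_*k=(j\times j)_*a^\circ_*k$, where $a^\circ\colon G\times O\to O\times O$ is a $G\times G$-homogeneous bundle with fiber $H$.
The cohomology sheaves of $a^\circ_*k$ are constant, since $H\times H$ is connected.
The complement of $O\times O$ has $2s$ branches at $(x,x)$.
So the stalk is the abutment of a spectral sequence of mixed Hodge structures with $E_2=H^\bullet(\Gm^{2s})\otimes H^\bullet(H)$.
The part of largest weight is one-dimensional, and hence survives.
\end{proof}

\begin{proposition}\label{prop:failure}
Let $H$ be connected and suppose that $G/H$ is not horospherical.
Let $X$ be a compactification with a corner $Z$ as in Lemma~\ref{lem:corner}, and let $X'$ be the blow-up of $X$ along $Z$.
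Then the loop formula fails for $X/G$ or for $X'/G$.
\end{proposition}

\begin{proof}
Write $Z=G/P$, $n=\dim X$, $r=\operatorname{codim}Z$ and $b=b(H)$.
We have $\dim P=\dim H+r$ and $\dim N_P>\dim N_H$.
Therefore
\begin{equation}\label{eq:ineq}
  b(P)\le b+r-1 .
\end{equation}

Let $E\subset X'$ be the exceptional divisor.
The boundaries of $X$ and $X'$ are horospherical in $G$-stable neighborhoods of $Z$ and $E$.
As these neighborhoods are normal, Theorem~\ref{thm:horo} applies to the boundaries there.
Let $x$ be a point of $Z$ or $E$ that lies on $s$ boundary components, and let $i$ denote the inclusion of the boundary.
Property \PA\ gives
\begin{equation}\label{eq:boundary}
  (a_*\pr^*i_*F)_{(x,x)}\cong\Gamma(G_x,k)\otimes F_x
\end{equation}
for every equivariant $F$ on the boundary.
Also $b(G_x)\le b(P)$, since $G_x$ is contained in a conjugate of $P$.

\emph{The case $r\ge2$.}
We use primes for objects on $X'$.
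By Lemma~\ref{lem:forget} it suffices to show that
\[
  e\,\Gamma(X',M')-e\,\Gamma(X,M)=e\,\Gamma(E,M'|_E)-e\,\Gamma(Z,M|_Z)
\]
is nonzero.
By Theorem~\ref{thm:horo} we may replace $M$ and $M'$ on the right by $M(j_!k)$ and $M'(j'_!k)$.
The map $I'\to I$ is proper and is an isomorphism over $O$.
Hence proper base change gives
\[
  \Gamma\bigl(E,(p'_*p'^*j'_!k)|_E\bigr)\cong\Gamma\bigl(Z,(p_*p^*j_!k)|_Z\bigr).
\]
So the contributions of the loop spaces cancel, and the difference equals
\begin{equation}\label{eq:difference}
  e\,\Gamma(E,A'|_E)-e\,\Gamma(Z,A|_Z),\qquad A=\delta^*a_*\pr^*j_!k .
\end{equation}

We compute the stalks of $A$ and $A'$ from the triangle $j_!k\to j_*k\to i_*i^*j_*k$ and its analogue on $X'$.
The middle term is described by Lemma~\ref{lem:topweight}.
By \eqref{eq:boundary}, the last term contributes $H^\bullet(G_x)\otimes H^\bullet(\Gm^s)$, which has weights at most $2(b+r-1+s)$ by \eqref{eq:ineq}.
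A stratum on $s$ components has dimension $n-s$.
Thus the strata with $s<r$ contribute to \eqref{eq:difference} only in degrees at most $2(n+b+r-1)$.

A stratum with $s=r$ is a copy of $G/P$.
Along it the cohomology sheaves are constant, and $e$ of the stalk has leading term $\pm z^{2(b+2r)}$.
Its contribution therefore has leading term $\pm z^{2(n+b+r)}$, with a sign that depends only on $H$.
There are $r$ such strata in $E$ and one in $Z$.
So the coefficient of $z^{2(n+b+r)}$ in \eqref{eq:difference} is $\pm(r-1)\ne0$.

\emph{The case $r=1$.}
Now $X'=X$, and $Z$ is a connected component of the boundary.
Since $M$ vanishes on $O$, its restriction to $Z$ is a direct summand of $M$.
This restriction has constant cohomology sheaves.
So it suffices to show that $M_x\ne0$ for $x\in Z$.

The cone of $k\to j_*k$ is $k_Z(-1)[-1]$ near $Z$.
By \eqref{eq:ineq} and \eqref{eq:boundary}, it contributes weights at most $2(b+1)$.
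Lemma~\ref{lem:topweight} then shows that the weight $2(b+2)$ occurs in $(a_*k)_{(x,x)}$.
We claim that it does not occur in $(p_*k)_x$.

Choose a smooth curve $S$ that is transversal to $Z$ and meets the boundary only in $x$.
The map $S\to X/G$ is smooth, so we may compute $(p_*k)_x$ over $S$.
Let $J$ be the closure of $I|_{S\setminus x}$ in $G\times S$.
It is a flat group scheme over $S$, and hence smooth by Cartier's theorem.
The space $I|_S$ is the union of the closed subsets $J$ and $G_x$, which meet in $J_x$.
By the Mayer--Vietoris and Gysin sequences, every weight of $(p_*k)_x$ occurs in one of
\[
  H^\bullet(G_x),\quad H^\bullet(J_x),\quad H^\bullet(J_x)(-1),\quad H^\bullet(\Gm)\otimes H^\bullet(H).
\]
Since $b(J_x)\le b(P)\le b$, all of these have weights at most $2(b+1)$.
\end{proof}

In particular, if there is a dense orbit with connected stabilizer, then birational models suffice in Theorem~\ref{thm:main}(iii).

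\subsection{Families of orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)$\Rightarrow$(i)]
Suppose that $X$ is not horospherical.
By Rosenlicht's theorem, a dense $G$-stable open subset without horospherical orbits has a geometric quotient $Y_0$.
Over an algebraic closure of $k(Y_0)$, the generic fiber is a non-horospherical homogeneous space $G/H$.
Apply Lemma~\ref{lem:corner} to $G/H^\circ$.
Spread out the compactification and its blow-up along the corner over a smooth affine variety $Y$ with $k(Y)$ finite over $k(Y_0)$.
We get two smooth projective families over $Y$ whose total spaces are models of $X$.
After shrinking $Y$, their fibers over any point form a pair as in Proposition~\ref{prop:failure}.

Let $\phi\colon X_1\to Y$ be either family.
The map $a$ factors through the closed subscheme $X_1\times_YX_1$, so that $M$ is constructed from morphisms over $Y$.
By generic base change \cite[Th\'eor\`eme~1.9]{D77}, we may shrink $Y$ so that the formation of $M$ commutes with every base change on $Y$ and $\phi_*M$ has locally constant cohomology sheaves.
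By Proposition~\ref{prop:failure} and Lemma~\ref{lem:forget}, we have $\phi_*M\ne0$ for one of the two families.
We keep this family.

Using \cite{S74} and equivariant resolution, extend $\phi$ to an invariant morphism $\bar\phi\colon\bar X_1\to\bar Y$ of smooth projective varieties with $\bar\phi^{-1}(Y)=X_1$.
Put $Q=\bar\phi_*M$.
Let $\tau\colon\bar Y'\to\bar Y$ be a generically finite surjection from a smooth projective variety that is \'etale over a neighborhood of $\bar Y\setminus Y$.
Then $X'=\bar X_1\times_{\bar Y}\bar Y'$ is a smooth projective model of $X$.
The natural map from the pullback of $M$ to the corresponding complex $M'$ on $X'$ is an isomorphism.
This holds over $Y$ by our choice of $Y$, and near $\bar Y\setminus Y$ by Lemma~\ref{lem:etale}.
Thus
\[
  \Gamma(X',M')\cong\Gamma(\bar Y',\tau^*Q).
\]
It remains to choose $\tau$ so that this is nonzero.

If $\dim Y=0$, take the identity.
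If $\dim Y\ge2$, blow up a point $y\in Y$.
Then $Q_y[-2]$ is a direct summand of $\Gamma(\bar Y',\tau^*Q)$.
If $\dim Y=1$, choose a cohomology sheaf $\mathcal H$ of $Q$ of generic rank $\rho>0$.
Let $\tau$ be a double cover branched at $2l$ points of $Y$.
The Euler characteristic of $\tau^*\mathcal H$ is $2\chi(\bar Y,\mathcal H)-2l\rho$, which is negative for large $l$.
Hence $H^1(\bar Y',\tau^*\mathcal H)\ne0$.
On a curve this group survives in the hypercohomology spectral sequence.
\end{proof}

\subsection{Further examples}\label{sec:further}

In what follows we use that the stalk of $\gamma_k$ at $x$ is, on cohomology, the colimit of the restriction maps
\[
  H^\bullet(a^{-1}(U\times U))\to H^\bullet(p^{-1}U)
\]
over the analytic neighborhoods $U$ of $x$.

\begin{example}\label{ex:P3}
Let $G=\mathrm{PGL}_2$ act on $X=\PP(\mathrm{Mat}_2)$ by left multiplication.
The action is generically free, so it is not horospherical.
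Nevertheless $M=0$, and the loop formula holds.

Indeed, $M$ vanishes on the open orbit.
Using right multiplication, it remains to consider a matrix whose second column is zero.
The open substack on which the first column is nonzero is $\A^2/L$, where $L\subset\mathrm{GL}_2$ is the stabilizer of a nonzero vector.
Our point is the origin, and $L$ acts linearly.
For a ball $U$, scaling retracts both $a^{-1}(U\times U)$ and $p^{-1}U$ onto $L\times\{0\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Propositions~\ref{prop:central} and~\ref{prop:monad}, only necessity remains.
Since $X/G_1=(G\times^{G_1}X)/G$, it suffices to find a smooth counterexample with an equivariant ample line bundle for some closed subgroup $G_1$.
If $G^\circ$ is not a torus, take $G_1=\Ga$ and $X=\PP^1$.
This is the case $r=1$ of Proposition~\ref{prop:failure}.

Suppose that $G^\circ=T$ is a torus that is not central.
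Every component of $G$ contains an element of finite order.
So there is a finite cyclic subgroup $C=\langle g\rangle$ that does not centralize $T$.
Put $G_1=TC$.
Then $G_1/C$ is the torus $T_1=T/(T\cap C)$.
Choose a primitive cocharacter $\lambda$ of $T_1$ with $g\lambda\ne\lambda$.
Let $X$ be the smooth quasi-projective toric variety whose nonzero cones are the rays through the $g^i\lambda$.
It has two $G_1$-orbits, and $K$ is supported on the closed one.

Let $x$ lie on the divisor $D$ corresponding to $\lambda$.
Its stabilizer $L$ fixes $\lambda$, and therefore centralizes $L^\circ\cong\Gm$.
Hence $H^\bullet(\cs L,V)=H^\bullet(\cs\Gm)\otimes V^L$ for every representation $V$ of $\pi_0(L)$.
By the lowest-row argument of Lemma~\ref{lem:forget} and duality, the loop formula fails as soon as $H^\bullet(M_x)^L\ne0$.
It thus suffices to find a nonzero invariant class killed by the stalk of $\gamma_k$.

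Let $U$ be a small polydisc around $x$, let $t$ be an equation of $D$ in $U$, and put $U^\circ=U\setminus D$.
The component $gT$ moves $D$ to a disjoint divisor.
So the part of $a^{-1}(U\times U)$ that lies in $gT\times X$ is a finite covering of $U^\circ\times U^\circ$.
On this part take the pullback of $d\log t\wedge d\log t'$, where $t'$ is the copy of $t$ on the second factor, and extend it by zero to the other parts.
This class is nonzero in the colimit.
It is $L$-invariant, because conjugation in $G_1$ preserves $gT$.
It vanishes on $p^{-1}U$, where $t=t'$.
\end{proof}

\section{Localization}\label{sec:localization}

Let $G$ be connected and let $X$ be a normal $G$-variety.
The cone of \eqref{eq:loop} has cohomology $H^\bullet_G(X,K)$.
Let $\Sigma\subset\ft$ be the preimage of the support of this finitely generated $k[\ft]^W$-module.
By Leray--Hirsch, $\Sigma$ is the support of
\[
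  H^\bullet_T(X,K)=k[\ft]\otimes_{k[\ft]^W}H^\bullet_G(X,K).
\]

\begin{theorem}\label{thm:support}
Let $\xi\in\ft$, let $S\subset T$ be the smallest subtorus whose Lie algebra contains $\xi$, and let $G^S$ be its centralizer, which is connected.
\begin{enumerate}
\item If $G^S$ acts horospherically on $X^S$, then $\xi\notin\Sigma$.
\item If $X$ is smooth, then $\xi\notin\Sigma$ if and only if the loop formula holds for $X^S/G^S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ act on the square \eqref{eq:square}, by conjugation on the factor $G$.
For a $T$-equivariant complex $E$ on $G\times X$, let $C(E)$ be the cone of $p_!\epsilon^!E\to\delta^!a_!E$.
By smooth base change, $C(k)$ is the pullback of $K$ to $X/T$.

Let $\iota\colon G^S\times X^S\to G\times X$ be the inclusion of the $S$-fixed locus, and let $u$ be the inclusion of its complement.
By the localization theorem \cite{AB}, some product $h\in k[\ft]$ of characters that are nontrivial on $S$ vanishes in the $T$-equivariant cohomology of the complement.
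Note that $h(\xi)\ne0$.
The class $h$ acts by zero on $u_*k$, and all our functors are $k[\ft]$-linear.
So $h^2$ annihilates $H^\bullet_T(X,C(u_*k))$.

Write $i\colon X^S\to X$ for the inclusion and $K^S$ for the functor $K$ of the stack $X^S/G^S$.
The complex $\iota^!k$ is a shift of the pullback of $i^!k$.
Base change along closed embeddings identifies $C(\iota_*\iota^!k)$ with a shift of $i_*K^S(i^!k)$.
The triangle $\iota_*\iota^!k\to k\to u_*k$ now gives, up to shift,
\begin{equation}\label{eq:localized}
  H^\bullet_T(X,K)[h^{-1}]\cong H^\bullet_T\bigl(X^S,K^S(i^!k)\bigr)[h^{-1}].
\end{equation}
The scheme $X^S$ inherits a $T$-stable affine cover from $X$.
So in case (i), Theorem~\ref{thm:horo} and Proposition~\ref{prop:monad} show that $K^S=0$.

If $X$ is smooth, then $i^!k$ is a shift of $k$ on each component of $X^S$.
The module $H^\bullet_T(X^S,K^S(k))$ vanishes exactly when the loop formula holds for $X^S/G^S$.
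The torus $S$ acts trivially on the square \eqref{eq:square} for $G^S$ and $X^S$.
Hence this module is obtained by extension of scalars from a finitely generated graded module over $k[\ft/\operatorname{Lie}S]$.
If it is nonzero, its support therefore contains $\operatorname{Lie}S$, and in particular $\xi$.
Together with \eqref{eq:localized} this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
If $\mathfrak d(\xi)\ne0$, then $G^S=T$, and Theorem~\ref{thm:support}(i) gives $\xi\notin\Sigma$.
So a power of $\mathfrak d$ annihilates $H^\bullet_G(X,K)$.
Thus \eqref{eq:loop} is bijective on cohomology after inverting $\mathfrak d$, and it is multiplicative by Section~\ref{sec:product}.

Now let $G$ be reductive and $X=G/B\times G/B$.
Suppose that $\xi$ lies on exactly one root hyperplane.
Then $G^S$ has semisimple rank one, and $X^S$ is a disjoint union of copies of $\PP^1\times\PP^1$.
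Each copy is a compactification of $G^S/T$ in which the diagonal is a corner of codimension one.
By Proposition~\ref{prop:failure} and Theorem~\ref{thm:support}(ii), we have $\xi\in\Sigma$.
Such $\xi$ are dense in the locus $\mathfrak d=0$, and $\Sigma$ is closed.
\end{proof}

\end{document}
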